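\documentclass[english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ml}{\M_0^l}
\newcommand{\Ms}{\M_0^s}
\newcommand{\per}[1]{\widehat{\delta_{#1}}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Zero-noise limits of perturbed cellular automata]{Zero-noise limits of perturbed cellular automata: a complete characterization of the limit sets and of the stable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

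\begin{abstract}
Let $\M_\epsilon$ be the set of invariant measures of a one-dimensional cellular automaton under uniform noise of rate $\epsilon$, and let $\Ml$ be the set of their accumulation points as $\epsilon\to0$. Marsan and Sablik proved that $\Ml$ is connected and $\Pi_3$-computable, and they realized every connected $\Pi_2$-computable set. We close this gap. A compact set occurs as $\Ml$ if and only if it is $\Pi_3$-computable and is a union of segments attached to a connected $\Pi_2$-computable subset. So the $\Pi_3$ bound is sharp, but not every connected $\Pi_3$-computable set occurs. We also prove that the possible sets of stable measures are exactly the convex $\Pi_3$-computable compact sets. The realizations rest on a self-contained hierarchical construction in the spirit of G\'acs, in which all the invariant measures are controlled and the auxiliary symbols have vanishing density.
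\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that after each step of a cellular automaton every cell is replaced, independently and with probability $\epsilon$, by a uniformly chosen symbol. The resulting Markov chain has a compact convex set $\M_\epsilon$ of stationary shift-invariant measures. Two sets describe what remains when the noise vanishes. The set $\Ml$ of zero-noise limit measures consists of the measures approached by $\M_\epsilon$ along some sequence $\epsilon\to0$. The set $\Ms$ of stable measures consists of those approached along every such sequence.

Marsan and Sablik~\cite{MS24} asked which sets arise in this way. They showed that $\Ml$ is compact, connected and $\Pi_3$-computable. They also showed that it is $\Pi_2$-computable when it is uniformly approached, that is, when every choice of measures $\pi_\epsilon\in\M_\epsilon$ accumulates on all of it. Their main theorem realizes every connected $\Pi_2$-computable compact set, by adapting a construction of Hellouin de Menibus and Sablik~\cite{HS18}. They left the non-uniform case open. The same gap between $\Pi_2$ and $\Pi_3$ appears in the work of Gayral, Sablik and Taati on ground states of lattice models~\cite{GST23}.

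The non-uniform case requires several invariant measures at arbitrarily small noise. Many classes of automata have only one~\cite{MST19}. Counterexamples are due to Toom in dimension two~\cite{Toom80} and to G\'acs in dimension one~\cite{Gacs86,Gacs01}; see also~\cite{Gray01}. Marsan, Sablik and T\"orm\"a used G\'acs's automaton as a black box to produce two phase transitions~\cite{MST26}, and they point out that its invariant measures are not fully understood. For a realization theorem one has to control all of them.

This article characterizes $\Ml$ with no uniformity assumption. Call \emph{core} of a set $\K$ a nonempty compact connected subset to which every point of $\K$ is joined by a segment inside $\K$. In Section~\ref{sec:constraints} we find a new obstruction: $\Ml$ always has a $\Pi_2$-computable core. The main result (Theorem~\ref{thm:main}) is that no other obstruction exists. \emph{The sets $\Ml$ are exactly the $\Pi_3$-computable compact sets that have a $\Pi_2$-computable core.} The sets realized in~\cite{MS24} are those which can be taken as their own core.

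We also treat stable measures (Theorem~\ref{thm:stable}). The sets $\Ms$ are exactly the convex $\Pi_3$-computable compact sets. The sets that occur with $\Ms=\Ml$ are exactly the nonempty convex $\Sigma_2$-computable ones. The limit sets in which a given limit-computable measure can be stable are exactly the $\Pi_3$-computable sets that are star-shaped around it.

In Section~\ref{sec:realization} these statements are deduced from a single construction, in which $\M_\epsilon$ follows a prescribed sequence of polytopes whose vertices may be cancelled by an algorithm. The construction occupies Sections~\ref{sec:hierarchy} and~\ref{sec:automaton}. It does not use G\'acs's theorem, and it reproves non-ergodicity under small uniform noise along the way. Its plan is nevertheless G\'acs's: a tower of simulations, each correcting isolated bursts of errors, with a program that refers to itself. We use the form with growing scales found in Durand, Romashchenko and Shen~\cite{DRS12}. Restoration by majority among copies goes back to von Neumann~\cite{vN56}, and the emulation of a regular process by irregularly placed hosts is reminiscent of~\cite{DGLLN05}. The idea of displaying periodic words by computations which the noise itself starts comes from~\cite{MS24}.

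Two questions remain. We characterize $\Ml$ and $\Ms$ separately, but we do not describe all the pairs $(\Ms,\Ml)$. In particular, the question at the end of the introduction of~\cite{MS24}, on the limit sets that contain a stable measure, gets an exact answer here only when some stable measure is limit-computable. Moreover our automata use auxiliary symbols, as do those of~\cite{MS24}, and we do not know when these can be avoided.

\section{Stability and computability}

\subsection{Perturbed cellular automata}

Let $\M(\A^\Z)$ be the set of shift-invariant probability measures over a finite alphabet $\A$. Its weak topology is given by the distance $d(\mu,\nu)=\sum_{n\ge0}2^{-n}\|\mu-\nu\|_{[-n,n]}$, where $\|\cdot\|_I$ is the total variation on the window $I$. We write $d_H$ for the Hausdorff distance, $[\mu,\nu]$ for a segment, and $\per\omega$ for the measure carried by the periodic orbit of a word $\omega$. If $\A\subset\B$, we regard $\M(\A^\Z)$ as a subset of $\M(\B^\Z)$.

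A \emph{computable perturbation} of a cellular automaton $F$ is a family of probabilistic cellular automata $F_\epsilon$ whose stochastic local rule is a computable function of $\epsilon\in[0,1]$, with $F_0=F$. The uniform noise is an example. The set $\M_\epsilon$ of shift-invariant measures fixed by $F_\epsilon$ is nonempty, compact and convex. For a family of sets $M_n$, let $\limsup M_n$ be the set of $\mu$ with $\liminf d(\mu,M_n)=0$, and let $\liminf M_n$ be the set of $\mu$ with $d(\mu,M_n)\to0$. Then
\[
\Ml=\limsup_{\epsilon\to0}\M_\epsilon,\qquad \Ms=\liminf_{\epsilon\to0}\M_\epsilon .
\]

\subsection{Computability of closed sets}

With the measures $\per\omega$ as ideal points, $\M(\A^\Z)$ is a recursively compact computable metric space, and so are its finite and countable powers. A closed set is \emph{$\Pi_n$-computable} if the set of ideal closed balls that meet it is $\Pi_n$. Equivalently, its complement is the union of a $\Sigma_n$ family of ideal open balls. It is \emph{$\Sigma_n$-computable} if the set of ideal open balls that meet it is $\Sigma_n$. These notions do not depend on the ambient alphabet. A measure is \emph{limit-computable} if it is the limit of a computable sequence of ideal points.

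\begin{prop}[{\cite[Sections 3 and 4]{MS24}}]\label{prop:known}
For a computable perturbation, the set $\{(\epsilon,\mu):\mu\in\M_\epsilon\}$ is closed. The sets $\M_{[\epsilon,\epsilon']}=\bigcup_{\epsilon\le t\le\epsilon'}\M_t$ are $\Pi_1$-computable, uniformly in the rationals $\epsilon\le\epsilon'$. The set $\Ml$ is $\Pi_3$-computable. The set $\Ms$ is compact and convex, and it is $\Sigma_2$-computable if it equals $\Ml$.
\end{prop}

\begin{lem}\label{lem:acc}
\begin{enumerate}
\item A nonempty connected $\Pi_2$-computable subset of $\M(\A^\Z)$ is the set of accumulation points of a computable sequence $(x_s)$ of ideal points with $d(x_s,x_{s+1})\to0$.
\item A nonempty $\Pi_3$-computable subset $\mathcal S$ of $\M(\A^\Z)^2$ is the set of accumulation points of a $\emptyset'$-computable sequence of ideal points.
\end{enumerate}
\end{lem}

\begin{proof}
The first point is \cite[Proposition 6]{HS18}. For the second, compute finite $2^{-i}$-nets $N_i$. The statement that $\overline B(x,2^{-i})$ meets $\mathcal S$ has the form $\forall s\,R(x,i,s)$, with $R$ enumerable from $\emptyset'$. Enumerate, once each, the sequences $(x_0,\dots,x_l)$ with $x_i\in N_i$, $d(x_i,x_{i+1})<2^{1-i}$ and $R(x_i,i,s)$ for all $i,s\le l$, and output $x_l$. Every point of $\mathcal S$ is a limit of outputs. Conversely, given a convergent sequence of outputs, a diagonal extraction yields an infinite sequence $(x_i)$ with the same limit. All the balls $\overline B(x_i,2^{-i})$ meet $\mathcal S$, so the limit is in $\mathcal S$.
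\end{proof}

\section{Geometric and computability constraints}\label{sec:constraints}

\begin{defn}
A \emph{core} of $\K\subset\M(\A^\Z)$ is a nonempty compact connected set $\C\subset\K$ such that for every $\nu\in\K$ there is $\mu\in\C$ with $[\mu,\nu]\subset\K$.
\end{defn}

\begin{prop}\label{prop:core}
For a computable perturbation, $\Ml$ has a $\Pi_2$-computable core.
\end{prop}

\begin{proof}
Each $\M_{[\epsilon,\epsilon']}$ is connected, because $t\mapsto\M_t$ has a closed graph and nonempty convex values. Any two of its points are therefore joined by a chain in it with steps at most $\epsilon$. A shortest such chain has at most two points in any set of diameter at most $\epsilon$, so it has at most $N(\epsilon)$ points, for a computable function $N$.

Consider the families made of the following data:
\begin{itemize}
\item a measure $\pi_\epsilon\in\M_\epsilon$ for each rational $\epsilon\in(0,1]$;
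\item for all rationals $0<\epsilon<\epsilon'\le1$, a chain of $N(\epsilon)$ points of $\M_{[\epsilon,\epsilon']}$ from $\pi_\epsilon$ to $\pi_{\epsilon'}$, with steps at most $\epsilon$.
\end{itemize}
They form a nonempty $\Pi_1$-computable subset of $\M(\A^\Z)^\N$. By the low basis theorem~\cite{JS72}, one of them is computable from an oracle $X$ with $X'\equiv_T\emptyset'$. Let $Y_m$ be the set of points of its chains with $\epsilon'\le1/m$, and put $\C=\bigcap_m\overline{Y_m}$.

The set $\C$ is nonempty, compact and contained in $\Ml$. The sets $Y_m$ decrease, and any two points of $Y_m$ are joined in $Y_m$ by steps at most $1/m$. Hence $\C$ is connected. A ball $\overline B(x,r)$ meets $\C$ if and only if for every $m$ some $y\in Y_m$ has $d(x,y)<r+1/m$. The inner statement is $\Sigma_1$ in $X$, hence decidable from $\emptyset'$. So $\C$ is $\Pi_2$-computable.

Finally let $\nu=\lim\nu_m$, with $\nu_m\in\M_{\epsilon_m}$ and $0<\epsilon_m<1/m$. Letting rationals tend to $\epsilon_m$ gives a point $\mu_m\in\M_{\epsilon_m}\cap\overline{Y_m}$. An accumulation point $\mu$ of $(\mu_m)$ lies in $\C$. Since $[\mu_m,\nu_m]\subset\M_{\epsilon_m}$, we get $[\mu,\nu]\subset\Ml$.
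\end{proof}

The first assertion below is stated in~\cite{MS24}; we include a short proof.

\begin{prop}\label{prop:stable}
For a computable perturbation, $\Ms$ is $\Pi_3$-computable. Moreover $[\mu,\nu]\subset\Ml$ for all $\mu\in\Ms$ and $\nu\in\Ml$.
\end{prop}

\begin{proof}
The complement of $\Ms$ is the union of the ideal balls $B(x,r)$ such that $\limsup_{\epsilon\to0}d(x,\M_\epsilon)>r$. The condition $d(x,\M_\epsilon)>r'$ is open in $\epsilon$, and it is semi-decidable for rational $\epsilon$ and $r'$. So this family of balls is $\Sigma_3$. The second assertion follows from the convexity of $\M_\epsilon$.
\end{proof}

\section{Theorems of realization}\label{sec:realization}

Say that a property is \emph{realized} if it holds for the perturbation by uniform noise of some cellular automaton on $\B^\Z$, for some finite alphabet $\B\supset\A$.

\begin{thm}\label{thm:main}
Let $\K\subset\M(\A^\Z)$ be compact. The following are equivalent.
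\begin{enumerate}
\item $\Ml=\K$ is realized.
\item $\Ml=\K$ for some computable perturbation of a cellular automaton on an alphabet containing $\A$.
\item $\K$ is $\Pi_3$-computable and has a $\Pi_2$-computable core.
\end{enumerate}
\end{thm}

\begin{rem}
Let $\beta\in(0,1)$ be upper semicomputable, but not computable, from $\emptyset''$. Consider the segment $[\per0,(1-\beta)\per0+\beta\per1]$ and the arc of Bernoulli measures with parameter in $[0,\beta]$. Both are connected and $\Pi_3$-computable. Neither is $\Pi_2$-computable, since on both the maximum of $\mu([1])$ is $\beta$. The segment has the core $\{\per0\}$, so it is realized. The arc consists of ergodic measures and contains no nontrivial segment. Its only core is itself, so it is not realized.
\end{rem}

\begin{thm}\label{thm:stable}
Let $\K\subset\M(\A^\Z)$ be compact.
\begin{enumerate}
\item $\Ms=\K$ is realized if and only if $\K$ is convex and $\Pi_3$-computable.
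\item $\Ms=\Ml=\K$ is realized if and only if $\K$ is nonempty, convex and $\Sigma_2$-computable.
\item Let $\mu\in\K$ be limit-computable. Then $\Ml=\K$ is realized with $\mu\in\Ms$ if and only if $\K$ is $\Pi_3$-computable and $[\mu,\nu]\subset\K$ for all $\nu\in\K$.
\end{enumerate}
\end{thm}

In both theorems the conditions are necessary by Propositions~\ref{prop:known}, \ref{prop:core} and~\ref{prop:stable}. We now state the construction which shows that they are sufficient.

\subsection{Following a sequence of polytopes}

An \emph{effective sequence of polytopes} is given by a computable sequence of integers $m_n$, uniformly computable measures $\mu_{n,i}\in\M(\A^\Z)$ for $0\le i\le m_n$, and a computably enumerable set of pairs $(n,i)$ with $i\ge1$, which are said to be \emph{cancelled}. The polytope $P_n$ is the convex hull of the $\mu_{n,i}$ that are not cancelled.

\begin{thm}\label{thm:polytopes}
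For every effective sequence of polytopes there is a cellular automaton on an alphabet $\B\supset\A$ whose perturbation by uniform noise satisfies
\[
d_H\big(\M_\epsilon,\ \lambda_\epsilon P_{n_\epsilon}+(1-\lambda_\epsilon)P_{n'_\epsilon}\big)\xrightarrow[\epsilon\to0]{}0,
\]
where $\lambda_\epsilon\in[0,1]$, $n_\epsilon\to\infty$ and $n'_\epsilon\in\{n_\epsilon,n_\epsilon+1\}$. Moreover there are $\epsilon_n\to0$ with $n_{\epsilon_n}=n'_{\epsilon_n}=n$ for all large $n$.
\end{thm}

This is proved in Sections~\ref{sec:hierarchy} and~\ref{sec:automaton}. It gives at once
\begin{equation}\label{eq:limits}
\Ms=\liminf P_n,\qquad \limsup P_n\subset\Ml\subset\limsup\conv(P_n\cup P_{n+1}).
\end{equation}
When every $P_n$ is a point we recover the main theorem of~\cite{MS24}. The constant sequence $P_n=[\per0,\per1]$ gives an automaton that is non-ergodic for all small $\epsilon$.

\subsection{Proof of Theorem~\ref{thm:main}}

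Let $\C$ be a $\Pi_2$-computable core of $\K$, and let $(x_s)$ be given for $\C$ by Lemma~\ref{lem:acc}. The set
\[
\mathcal S=\{(\mu,\nu)\in\C\times\K:\ (1-t)\mu+t\nu\in\K\text{ for all rational }t\in[0,1]\}
\]
is $\Pi_3$-computable, and its second projection is $\K$. It is the set of accumulation points of a $\emptyset'$-computable sequence $(p_m,q_m)_{m\ge1}$. By the limit lemma there are computable ideal points $(p^s_m,q^s_m)$ equal to $(p_m,q_m)$ for all large $s$. Let $s_m\ge m$ be the least index from which this holds.

From $m$, $x_s$ and $p_m$ compute an integer $e_m(s)\ge0$ within $1$ of $m\,d(x_s,p_m)$. Let $s(m)$ be the least $s\ge s_m$ that minimizes $e_m$ among the indices $s\ge s_m$. Since $(x_s)$ accumulates on all of $\C$,
\[
d(x_{s(m)},p_m)\le d(p_m,\C)+2/m\longrightarrow0 .
\]
The relation $s=s(m)$ is $\Pi_1$. Indeed it requires that $s\ge m$ and that the approximations be constant from $s$ on. Granted this, $s_m$ and $p_m$ can be computed from $(s,m)$, and the minimality is a $\Pi_1$ condition.

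Let $R_{s,m}$ have the vertices $x_s$ and $q^s_m$, the second being cancelled unless $s=s(m)$. Form $(P_n)$ by listing, for $s=1,2,\dots$, the polytopes
\[
\{x_s\},\ R_{s,1},\ \{x_s\},\ R_{s,2},\ \dots,\ R_{s,s},\ \{x_s\}.
\]
Each $\conv(P_n\cup P_{n+1})$ is a point $x_s$, a segment $[x_s,x_{s+1}]$, or a segment $[x_{s(m)},q_m]$, and each $m$ occurs at most twice. All their limits lie in $\K$. Moreover $\limsup P_n$ contains the accumulation points of $(q_m)$, which form $\K$. By~\eqref{eq:limits}, $\Ml=\K$.\qed

\subsection{Proof of Theorem~\ref{thm:stable}}

(3) Use the previous proof with $\C=\{\mu\}$ and $x_s\to\mu$. Then $\mu\in\liminf P_n$.

(2) The set $\K$ has a dense sequence $(z_m)_{m\ge1}$ which is uniformly computable from $\emptyset'$ (\cite[Theorem 3.8]{BP03}, relativized). So $z_m=\lim_sy^s_m$ with computable ideal points $y^s_m$. Give $P_n$ the permanent vertex $y^n_1$ and the vertices $y^n_m$ for $m\le n$. Cancel $y^n_m$ if $d(y^n_m,y^s_m)>1/m$ for some $s\ge n$. A surviving vertex is within $1/m$ of $z_m$. For fixed $m$, the vertex $y_m^n$ survives for large $n$ and tends to $z_m$. Hence $d_H(P_n,\K)\to0$, and~\eqref{eq:limits} concludes.

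(1) Consider the affine functions $\phi$ that are rational combinations of measures of cylinders. By the Hahn--Banach theorem, $\K$ is the intersection of the sets $\{\phi\le0\}$ over those $\phi$ that are negative on $\K$. By compactness this property of $\phi$ is $\Sigma_3$. Putting the first quantifier into the index, we obtain a computable sequence $(\phi_m)$ and a $\Pi_2$ set $E$ such that $\phi_m<0$ on $\K$ for $m\in E$, and $\K=\bigcap_{m\in E}\{\phi_m\le0\}$. Choose an enumerable set $E'$ of pairs which contains $(m,s)$ for all $s$ if $m\in E$, and for finitely many $s$ otherwise.

Let $(\nu_l)$ list the ideal points of $\M(\A^\Z)$ and let $\$$ be a new letter. If $n$ codes the pair $(m,s)$, give $P_n$ the permanent vertices $(1-2^{-m})\nu_l+2^{-m}\per\$$ and the vertices $\nu_l$, for $l\le n$. Cancel $\nu_l$ if $\phi_m(\nu_l)\ge0$ and $(m,s)\in E'$.

Let $\nu\in\K$. The permanent vertices give $d(\nu,P_n)\le O(2^{-m})+o(1)$, uniformly in $m$. For fixed $m$ we have $d(\nu,P_n)\to0$ as $s\to\infty$, because either $\phi_m(\nu)<0$ or eventually nothing is cancelled. So $\nu\in\liminf P_n$.

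Conversely let $\nu\in\liminf P_n$. Letting $m\to\infty$ shows that $\nu([\$])=0$. Fix $m\in E$. Every vertex of $P_n$ then satisfies $\phi_m<0$ or gives mass $2^{-m}$ to $[\$]$. Letting $s\to\infty$ gives $\phi_m(\nu)\le0$. So $\nu\in\K$, and $\Ms=\K$ by~\eqref{eq:limits}.\qed

\section{A hierarchy of particle systems}\label{sec:hierarchy}

\subsection{Main ideas}

For each vertex that is never cancelled, the automaton must be able to keep one bit forever. For a cancelled vertex it must lose that bit in every invariant measure. The bit will be the presence of an infinite tower of particle systems, each of which simulates the next.
\begin{itemize}
\item A level exists only where it has something to simulate. If the vertex is cancelled within $k$ steps, level $k$ is empty, and the tower collapses.
\item The simulation is done by \emph{jobs} of bounded lifetime. They are not aligned on a common grid, but they know their exact relative positions. Whatever the past, an election thins them out after a bounded number of generations (Section~\ref{sec:jobs}).
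\item The jobs are run in five distant copies which vote, and this removes an isolated burst of errors (Section~\ref{sec:lanes}).
\item The lowest level is carried by a gas of agents whose density vanishes with $\epsilon$. The agents also write the periodic words (Section~\ref{sec:automaton}).
\end{itemize}
The present section is deterministic.

\subsection{Rules and servers}

A \emph{particle} is a point $z=(x,t)\in\Z^2$ with a label from a finite set. A \emph{diagram} $\eta$ is a set of particles, and $\eta(z)$ is the set of its labels at $z$. At \emph{scale} $(L,T)$, lengths are measured in units of $L$ and durations in units of $T$. In these units we put $\Box(z,r)=z+[-r,r]^2$ and
\begin{gather*}
V=[-1,1]\times(-1,0],\qquad N=[-1,1]\times(-2,-1],\qquad W=[-2,2]\times(-2,-1],\\
Z=[-1,1]\times[0,\tfrac1{10}],\qquad Y=[-4,4]\times[-3,-\tfrac9{10}].
\end{gather*}
A particle at $z$ \emph{sees} the labels and the exact relative positions of the particles in $z+V$. A \emph{rule} $\Phi$ assigns to it, as a function of its label and of this view, a set of \emph{children} in $z+[-1,1]\times\{1\}$. Let $\Phi(\eta)$ be the set of all children. Then $\Phi(\eta)(z)$ depends only on $\eta$ in $z+W$. We say that $\eta$ \emph{obeys} $\Phi$ at $z$ if $\eta(z)=\Phi(\eta)(z)$.

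A diagram is \emph{full} if every translate of $V$ contains a particle, and \emph{$D$-sparse} if none contains more than $D$. A rule is \emph{$D$-bounded} if $\Phi(\eta)$ is $D$-sparse for every $\eta$.

Diagrams will be produced by \emph{servers}. A server at $q$ announces a list of particles of $q+Z$, and $\eta$ is the union of all the lists. Since $Z+W-Z\subset Y$, the lists of the servers in $q+Y$ determine $\eta$ on $q+Z+W$, and hence $\Phi(\eta)$ on $q+Z$. The server is \emph{correct} if its list is the part of $\Phi(\eta)$ in $q+Z$. Clearly:
\begin{itemize}
\item[$(\ast)$] $\eta$ obeys $\Phi$ at $z$ if all the servers in $z-Z$ are correct and, in case $\Phi(\eta)(z)\neq\emptyset$, there is at least one.
\end{itemize}

Fix the constants $c=1000$, $b=10c$, $g=100b$ and $A=4g+1$. Let $H$ be an enumerable set of pairs $(j,i)$ with $i\le j$. For an \emph{instance} $(j,i)$ put
\begin{gather*}
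Q_k=2^{\lceil\sqrt{j+k}\rceil},\qquad U_k=Q_k^3,\qquad L_0=2^{j+10},\qquad T_0=100L_0,\\
L_{k+1}=3Q_kL_k,\qquad T_{k+1}=1000AU_kT_k .
\end{gather*}
A subscript $k$ on a box refers to the scale $(L_k,T_k)$. A \emph{burst} of level $k$ is a box of $b\times b$ units of this scale. Level $k$ is \emph{void} if $(j,i)$ is enumerated in $H$ within $k$ steps.

\begin{prop}\label{prop:tower}
There are constants $D$ and $j_0$ with the following property. For each instance with $j\ge j_0$ there are $D$-bounded rules $\Phi_k$ of scale $(L_k,T_k)$, and translation-invariant maps $\Delta_k$ from diagrams of level $k$ to diagrams of level $k+1$, with $\Delta_k(\emptyset)=\emptyset$. One algorithm computes the children in time polynomial in $j+k$ and in the size of the view. At a void level there are no children. If level $k$ is not void and $\eta'=\Delta_k(\eta)$, the following hold.
\begin{enumerate}
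\item[(a)] If $\eta$ obeys $\Phi_k$ on $\Box_{k+1}(z,c)$ outside one burst of level $k$, then $\eta'$ obeys $\Phi_{k+1}$ at $z$.
\item[(b)] Suppose in addition that $\eta$ obeys $\Phi_k$ on $\Box_k(z,100A)$. If $\eta$ meets $\Box_k(z,20)$, then $\eta'$ meets $\Box_{k+1}(z,20)$. If $\eta'$ meets $z+N_{k+1}$, then $\eta$ meets $z+N_k$.
\item[(c)] Every full $D$-sparse diagram $\zeta'$ of level $k+1$ has a \emph{lift}: a full $D$-sparse diagram $\zeta$ with $\Delta_k(\zeta)=\zeta'$. The times at which $\zeta$ disobeys $\Phi_k$ lie in an arithmetic progression of step $T_{k+1}/100$. Each is within $T_{k+1}$ of a time at which $\zeta'$ disobeys $\Phi_{k+1}$.
\item[(d)] Let $\zeta$ be empty or a translate of a lift, and let $z=(x,t)$. Suppose that $\eta=\zeta$, outside one burst, on the part of $\Box_{k+1}(z,c)$ before time $t+T_{k+1}/10$. Then $\eta'(z)=\Delta_k(\zeta)(z)$.
\end{enumerate}
\end{prop}

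The rule $\Phi_k$ is a protected version of a rule $\Psi$ which simulates $\Phi_{k+1}$. Both are defined in terms of a program $e$, which is meant to compute all the $\Phi_k$ and is chosen in Section~\ref{sec:fixed}.

\subsection{Jobs}\label{sec:jobs}

The rule $\Psi$ has scale $(L_k,AT_k)$, and we use these units throughout this subsection. Write $Q=Q_k$ and $U=U_k$, and use primes for level $k+1$. A unit of level $k+1$ measures $3Q\times1000U$. Put
\[
\Gamma=(-Q,Q)\times(-U,U),\qquad Y^+=[-12Q,12Q]\times[-3000U,-9U]\supset Y' .
\]
Lists of at most $D$ particles of $Z'$ are coded on $\ell=(j+k)^2$ bits. A string which is not such a code stands for the empty list.

A \emph{job} has an origin $q\in\Z^2$ and a type, $1$ or $2$. Its \emph{shape} consists of the points $q+(m,s)$ with integers $0\le s\le4000U$ and $|m|\le\min(s,20Q)$. The label of each of its particles holds the column $m$, the row $s$, the type, and a bounded number of further bits. So a particle knows to which job each particle in its view belongs. In row $0$ the label depends only on the type.

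The particle at $(m,s+1)$ is the child of the nearest particle of row $s$ of the shape. It is produced only if each of the positions $(m-1,s)$, $(m,s)$, $(m+1,s)$ that lies in the shape carries exactly one particle of the job. A particle that sees more than $D_0=10^6$ particles has no children. The further bits evolve as follows.
\begin{enumerate}
\item[(J1)] In row $2U$ the central particle raises a flag, unless it sees another job, of type at most its own, with origin in $q+\Gamma$. The flag is inherited and spreads by one column per row. The job is \emph{elected} if it has a flagged particle at $(0,4U)$.
\item[(J2)] In row $4U$ each column $0\le m<\ell$ examines the jobs with origin in $q+Y^+$ of which it sees a flagged particle. For each of them, in the order of their origins, it records the \emph{public bit} of the leftmost particle it sees and the $m$-th bit of the offset between the two origins. It also records the $m$-th bit of $(e,j,i,k)$.
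\item[(J3)] Between rows $4U$ and $8U$ the job simulates a fixed Turing machine. The machine undoes the cyclic shifts determined by the offsets and recovers the lists of these jobs. Using $e$, it computes the children under $\Phi_{k+1}$ of their union that lie in $q+Z'$. In every column $m$ it writes bit $m\bmod\ell$ of this new list. If one of the lists it has read is nonempty, it marks every column as \emph{fertile}.
\item[(J4)] In row $8U$ the written bits become the public bits, which are then inherited unchanged.
\item[(J5)] In row $10U-1$ the particles of columns $-2Q$ and $2Q$, if flagged and fertile, launch new jobs. These have type $1$ and origin $q+(-2Q,10U)$, and type $2$ and origin $q+(2Q,10U)$.
\end{enumerate}
A particle has at most four children, so $\Psi$ is $D_1$-bounded for an absolute constant $D_1\ge D_0$.

Let $\xi$ be any diagram. Call $q$ a server if, for each $0\le m<\ell$, there is exactly one flagged particle at $q+(m,8U)$ with coordinates $(m,8U)$. Its list is the one coded by their public bits. Let $\rho(\xi)$ be the union of these lists.

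\begin{lem}\label{lem:jobs}
Assume that $e$ computes the $D$-bounded rule $\Phi_{k+1}$ and that \textup{(J3)} ends in time. Suppose that $\xi$ obeys $\Psi$ on $\Box'(z,c-1)$, and let $\eta'=\rho(\xi)$.
\begin{enumerate}
\item $\eta'$ obeys $\Phi_{k+1}$ at $z$.
\item If $\xi$ meets $\Box'(z,1)$, then $\eta'$ meets $\Box'(z,20)$.
\item If $\eta'$ meets $z+N'$, then $\xi$ has a particle at every point of $z+[-Q,Q]^2$ in some coset of the unit lattice.
\end{enumerate}
\end{lem}

\begin{proof}
Each step below holds in a box which is smaller than the previous one by $50$ units of level $k+1$. This margin exceeds the size of a job together with its reading window.

\emph{Step 1: elected jobs are separated.} Every particle descends from the origin of its job. By induction on the row, a job has at most one particle at each position. If a job is elected, the production rule forces all its particles in the rows $s\le3U$ to be present. Suppose that the origins of two distinct elected jobs differ by an element of $\Gamma$. Then each job is seen by the central particle of row $2U$ of the other, and (J1) denies the flag to one of them. This is a contradiction.

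\emph{Step 2: jobs are complete.} By (J5), every job was launched by an elected job. So the origins of the jobs of one type are translates of origins of elected jobs, and no two of them differ by an element of $\Gamma$. A view therefore meets at most $2\cdot41\cdot4001$ jobs and contains at most $D_0$ particles. Hence every job fills its whole shape.

\emph{Step 3: elected jobs spread.} By Step 2, every job of type $1$ is elected. A job of type $2$ is elected unless the origin of a job of type $1$ differs from its own by an element of $\Gamma$. So if the job at $q$ is elected and fertile, then for each sign there is an elected job with origin in $q+(\pm2Q,10U)+\Gamma$.

\emph{Step 4: servers are correct.} The servers are now exactly the origins of the elected jobs. In row $4U$, the columns $0\le m<\ell$ of a job see consecutive columns of every job with origin in $q+Y^+$, in a row after $8U$. So the job reads the lists of all the servers in $q+Y^+$, and no others. As $Y'\subset Y^+$, every server is correct.

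To prove (1) we apply $(\ast)$. Suppose that $\Phi_{k+1}(\eta')(z)\ne\emptyset$. A parent is listed by a server $q_0$, at horizontal distance at most $6Q$ from $z$ and between $1000U$ and $1100U$ before it. This server is correct and its list is nonempty, so it has read a nonempty list and is fertile. Apply Step 3 repeatedly, always choosing the sign that points towards $z$. We get servers $q_1,q_2,\dots$, with horizontal steps between $Q$ and $3Q$ and time steps between $9U$ and $11U$. They stay within horizontal distance $6Q$ of $z$. So up to the time of $z$ they all read the list of $q_0$, and they are all fertile. After three steps they stay within $3Q$ of $z$. The last one whose time does not exceed that of $z$ lies in $z-Z'$.

For (2), the particle belongs to a job launched by a fertile job, which has read a nonempty list. The particles of that list are within $40Q$ and $9000U$ of $z$. For (3), the server which lists the particle is within $6Q$ of $z$ and between $1000U$ and $2100U$ before it. Its job covers $z+[-Q,Q]^2$.
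\end{proof}

\subsection{Errors}\label{sec:lanes}

We now define $\Phi=\Phi_k$ at a level which is not void, using the units $(L_k,T_k)$. There are five \emph{lanes} $a\in\{0,\dots,4\}$. A particle $(y,\alpha)$ of $\Psi$ is represented by particles whose label consists of $\alpha$ and a \emph{track}:
\begin{itemize}
\item its \emph{source} in lane $a$, on track $a$, at $y+(ag,0)$;
\item for lanes $a,a'$ and $1\le s\le8g$, step $s$ of its \emph{wire} $(a,a')$, on track $(a,a',s)$, at
\[
y+\big(ag+\tfrac14(a'-a)\min(s,4g),\ s\big).
\]
\end{itemize}
So a wire goes straight from lane $a$ to lane $a'$ in $4g$ steps, and then stays in lane $a'$ for $4g$ more steps.

A particle is \emph{crowded} if it sees more than $D_1$ particles on its own track, and then it has no children. An uncrowded source produces the first steps of its five wires. An uncrowded step $s<8g$ produces the next step.

An uncrowded step $4g$ of a wire $(a,a')$ of $(y,\alpha)$ also votes. For each point $y'$ in the $\Psi$-view of $y$ and each wire into lane $a'$, exactly one position with $4g\le s\le8g$ of that wire of $y'$ is in its own view. It forms the set of the $(y',\alpha')$ which it sees in this way on at least three of the five wires. If $(y,\alpha)$ is in this set, it computes the $\Psi$-children of $(y,\alpha)$ with this set as view, and produces their sources in lane $a'$. The timing is right since $A=4g+1$.

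The number of tracks is a constant, and only uncrowded particles have children. So $\Phi$ is $D$-bounded for a constant $D$, which we take larger than $D_1$ times the number of tracks.

For a diagram $\eta$, let $\xi^a$ be the set of particles represented by an uncrowded source in lane $a$. Let $\xi$ be the set of those which belong to at least three of the $\xi^a$. We define $\Delta_k(\eta)=\rho(\xi)$.

\begin{lem}\label{lem:lanes}
If $\eta$ obeys $\Phi$ on $\Box(z,20A)$ outside one burst, then $\xi$ obeys $\Psi$ at $z$. If no burst is needed, then moreover $\xi^a(z)=\xi(z)$ for all $a$.
\end{lem}

\begin{proof}
All the points $y$ below are within horizontal distance $20$ of $z$. Call a wire $(a,a')$ of $y$ \emph{hit} if it, or its source, comes within $2$ units of the burst. A wire which is not hit carries exactly $\xi^a(y)$ at every step, uncrowded. Indeed a track moves rigidly, so the particles that a step sees on its track are children of those which its parent saw on its own.

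Call lane $a$ \emph{hurt} if the vertical line through $z+(ag,0)$ is within $g/3$ of the burst. At most one lane is hurt.

If $a'$ is unhurt, at most one of the five wires of $y$ into $a'$ is hit. To see this, put $h(s)=\max(g-s/4,0)$. Step $s$ of the wire $(a,a')$ is displaced by $(a-a')h(s)$ from the line through $y+(a'g,0)$. Suppose that two wires are hit, at steps $s_1$ and $s_2$. Then both $|s_1-s_2|$ and the difference of their displacements are at most $b+4$. This forces $h(s_1)\le2b+8$. The burst is then within $8b+34<g/3-20$ of that line, a contradiction.

Call $y$ \emph{safe} if none of its wires is hit, or if $\xi^a(y)$ is the same for all unhurt lanes $a$. In both cases every vote about $y$ in an unhurt lane returns $\xi(y)$, and each particle of $\xi(y)$ arrives there uncrowded on some wire. In the first case this is the definition of $\xi$. In the second, three wires which are not hit come from unhurt lanes.

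Let $W^+=[-3,3]\times(-3A,-A]$, and suppose that all points of $y+W^+$ are safe. Then in an unhurt lane the sources of the points of $y+V$ represent exactly $\Psi(\xi)$. As $\Psi$ is $D_1$-bounded, the sources of $y$ are uncrowded. Hence
\begin{equation}\label{eq:unhurt}
\xi^a(y)=\Psi(\xi)(y)=\xi(y)\quad\text{for every unhurt lane }a,
\end{equation}
and $y$ is safe.

So if some $y_1\in z+W^+$ were unsafe, there would be unsafe points $y_2,y_3,y_4$ with $y_{r+1}\in y_r+W^+$. Their times span at least $3A$. But an unsafe point has a hit wire, so its time lies in a fixed interval of length $8g+b+4<3A$. Thus all of $z+W^+$ is safe, and~\eqref{eq:unhurt} holds at $z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tower}}\label{sec:fixed}

The constants $c,b,g,D$ were fixed in this order and do not depend on $e$. We have $\log T_{k+1}=O((j+k)^{3/2})$, so lists, offsets and parameters fit in $\ell$ bits when $j$ is large.

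The description above is an algorithm for $\Phi_k$ with parameter $e$. It runs the enumeration of $H$ for $k$ steps, does arithmetic on coordinates, copies bits of $e$, and applies single transitions of a fixed machine. It never runs $e$. Its running time is therefore polynomial. By Kleene's recursion theorem, used as in~\cite{Gacs86,DRS12}, we may take for $e$ a polynomial-time program for this same algorithm with parameter $e$. For $j\ge j_0$, the number $Q_k$ exceeds any given polynomial in $j+k$. So the computation in (J3) takes fewer than $Q$ steps, and the copying takes $O(Q^2)$ steps. The assumptions of Lemma~\ref{lem:jobs} hold.

(a) By Lemma~\ref{lem:lanes}, $\xi$ obeys $\Psi$ on $\Box_{k+1}(z,c-1)$. Apply Lemma~\ref{lem:jobs}(1).

(b) A particle of $\eta$ in $\Box_k(z,20)$ is a source or descends from one along a wire. That source was produced by a vote in which no wire was hit. So $\xi$ meets $\Box_k(z,10A)\subset\Box_{k+1}(z,1)$, and Lemma~\ref{lem:jobs}(2) applies. If $\eta'$ meets $z+N_{k+1}$, then near $z$ the diagram $\xi=\xi^0$ occupies a coset of $L_k\Z\times AT_k\Z$. The wires $(0,0)$ are vertical and longer than $A$, so they fill a coset of $L_k\Z\times T_k\Z$ near $z$. This coset meets $z+N_k$.

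(c) In the units of Section~\ref{sec:jobs}, put a complete job of each type at each point $q$ of the lattice generated by $(\pm2Q,10U)$. Those of type $1$ are elected. Let all of them follow (J1)--(J5), except that in row $8U$ the elected job at $q$ publishes the part of $\zeta'$ in $q+Z'$. The zones $q+Z'$ cover the plane, so the resulting diagram $\xi$ satisfies $\rho(\xi)=\zeta'$. All jobs are fertile because $\zeta'$ is full. By the count of Step 2, $\xi$ is $D_0$-sparse. It obeys $\Psi$ everywhere, except in row $8U$ of a job whose zone contains a point where $\zeta'$ disobeys. Let $\zeta$ consist of all the sources and wires of the particles of $\xi$. It is full and $D$-sparse, and nothing in it is crowded. It disobeys $\Phi_k$ only at the sources of those rows.

(d) The value $\Delta_k(\eta)(z)$ depends only on $\xi$ in row $8U$ of the origins in $z-Z'$. These rows lie well inside the given region. The five lanes of $\zeta$ agree, and at a given point a burst changes at most one of them.\qed

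\section{The cellular automaton}\label{sec:automaton}

We now prove Theorem~\ref{thm:polytopes}. Replacing each vertex by an approximation within $1/n$, we may assume that $\mu_{n,i}=\per{\omega_{n,i}}$ for computable words $\omega_{n,i}$. Choose a nondecreasing function $n(j)$ which takes every large value at least twice. Let it grow so slowly that, for large $j$, the number $n(j)$ and the words $\omega_{n(j),i}$ are computable in time polynomial in $j$, and $m_{n(j)}$ and $|\omega_{n(j),i}|$ are at most $j^{1/4}$. We use Proposition~\ref{prop:tower} with $H=\{(j,i):(n(j),i)\text{ is cancelled}\}$.

\subsection{The alphabet}

We describe below an \emph{ideal} automaton $G$ on an alphabet $\Sigma$ with a blank symbol. Put
\[
\B=\A\times\Sigma^{81}\times\{\circ,\bullet,+,-\}.
\]
The first component is the \emph{display}. The second holds, in cell $x$, copies of the ideal states at $x-40,\dots,x+40$. The third is a \emph{sensor}. A letter of $\A$ is identified with the symbol that has this display, blank copies and sensor $\circ$.

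The ideal state at $x$ is the value of the majority of its $81$ copies, and it is blank if there is no majority. The automaton $F$ decodes the ideal states, applies $G$, stores the copies and resets the sensor to $\circ$. It leaves the display unchanged unless $G$ paints it. So the ideal states follow $G$ at $(x,t)$ unless there is a \emph{failure}, which means that the noise hits more than $40$ of the cells $x-40,\dots,x+40$ at time $t$.

We realize the noise as an independent field on $\Z^2$. The sensors depend only on this field, and each of $\bullet,+,-$ has probability $\theta=\epsilon/4$. They are inputs of $G$. There is a \emph{mark} at $(x,t+1)$ if the sensor at $(x,t)$ is $\bullet$. There is a \emph{birth} of sign $\pm$ at $(x,t+1)$ if the sensors at $(x,t)$ and $(x+1,t)$ are $\pm$ and $\bullet$. Births at distinct points are independent or incompatible.

\subsection{Agents}

The alphabet $\Sigma$ has one layer for each sign. The layer $+$ is translated to the right at speed one, and the layer $-$ is its mirror image. In the moving frame we number the cells in the direction opposite to the motion. A cell is blank, a \emph{root} or a \emph{body cell}, and a non-blank cell may hold a \emph{link} to the next cell. In order of priority:
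\begin{enumerate}
\item[(A1)] A birth replaces the cell by a root without link, in a fixed state.
\item[(A2)] A body cell is erased if the previous cell has no link. A cell with a link is erased if the next cell is not a body cell.
\item[(A3)] A non-blank cell without link may ask to grow. If the next cell is blank, it gets a link and the next cell becomes a body cell in a fixed state. Otherwise it is erased.
\end{enumerate}
Apart from this, a non-blank cell is updated from its own state, its linked neighbours, the marks, and the cells of the other layer at distance at most $2$.

An \emph{agent} consists of a root and the cells grown from it. It carries the tapes of a few Turing machines, whose routine programming we omit, and three devices that work in real time.
\begin{itemize}
\item Two binary \emph{counters}, with carries moving at speed one, count the age of the root and the marks it has met. A signal leaving the root at speed one reads the exact values they had when it left. A machine polls them in this way repeatedly, and extends the tape before they need it.
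\item For an \emph{exchange}, two agents whose roots cross each send a head along their own tape at speed one. In the fixed frame the two heads stay side by side. So each agent can copy the memory of the other and its age at the crossing. It can then convert exactly the coordinates used by the other into its own.
\item A \emph{brush} is a pointer going back and forth at speed one over $|\omega|$ cells that hold $\omega\omega$, two letters per cell. In the fixed frame it is alternately at rest and moving at speed two. While moving, it paints two letters per step. It thus leaves $\omega\omega\omega\cdots$ on the display.
\end{itemize}

The life of an agent is as follows.
\begin{enumerate}
\item[(P1)] At the first poll that gives an age $h\ge2^{10}$ and at least $(\log_2h)^2$ marks, it fixes its \emph{estimate} $j=\lceil\log_2h\rceil$. If $j$ is below a suitable constant, it dies by erasing its root. Otherwise it allocates a tape of length polynomial in $j$. It is \emph{adult} from age $2\cdot2^j$, and it dies at age $100\cdot2^j$.
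\item[(P2)] An adult keeps \emph{records} for each instance $(j',i)$ with $|j'-j|\le1$ and $1\le i\le m_{n(j')}$. A record is a point of space-time, in coordinates relative to the agent, with a list of at most $D$ particles of level $0$ in the zone of that point. Two idle adults that cross make an exchange and merge their records. Each discards the records dated in the future or more than $3T_0$ in the past. If more than $j^6$ remain for an instance, it discards them all.
\item[(P3)] At age $20\cdot2^j$ an agent of sign $+$ \emph{serves}. Let $q$ be the position of its root at that age. For each instance it takes the union of its lists recorded in $q+Y_0$. It computes the children under $\Phi_0$ that lie in $q+Z_0$, and adds them as a record at $q$. The instance is \emph{visible} at $q$ if this union meets $q+N_0$.
\item[(P4)] It then chooses the least $i\ge1$ such that $(j,i)$ is visible, or $i=0$ if there is none. From age $21\cdot2^j$ until its death it paints $\omega_{n(j),i}$.
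\end{enumerate}
Malformed records are ignored. Whatever the agent reads, each task takes time and space polynomial in $j$, and the stated ages are respected up to such a delay. The estimate depends only on the marks.

Let $h^*$ be the large solution of $\theta h=(\log_2h)^2$. Put
\[
j_\epsilon=\lceil\log_2(0.9h^*)\rceil,\qquad\kappa=2^{j_\epsilon},\qquad\tau=\kappa^3,\qquad n_\epsilon=n(j_\epsilon),\qquad n'_\epsilon=n(j_\epsilon+1).
\]
Then $\theta\kappa\asymp j_\epsilon^2$, and $j_\epsilon$ takes every large value. So $n_\epsilon$ and $n'_\epsilon$ are as required in Theorem~\ref{thm:polytopes}. From now on $\epsilon$ is small and $j$ is $j_\epsilon$ or $j_\epsilon+1$. Let $w=j^{O(1)}$ exceed ten times the length of such an agent and the duration of any of its tasks.

There is an \emph{accident} at $z$ in each of the following cases.
\begin{itemize}
\item There is a failure at $z$.
\item A vertical or diagonal segment of length $\tau$ starting at $z$ has no birth of one of the signs.
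\item On a diagonal starting at $z$, the number of marks in $h$ steps reaches $(\log_2h)^2$ for some $h\in[2^{10},0.9h^*]$, or is below it for some $h\in[1.1h^*,1.2h^*]$.
\end{itemize}
An accident depends only on the noise within distance $\tau+40$, and it has probability $O(\kappa^{-40})$. For the third case, $100$ marks in $\theta^{-1/2}$ steps have probability at most $\theta^{50}$, and Chernoff's bound gives $e^{-\Omega(j^2)}$ for the larger values of $h$. Without an accident at its birth, an agent can only get the estimate $j_\epsilon$ or $j_\epsilon+1$.

The \emph{nominal} evolution of an agent is the one it would follow if it were alone in its layer, the marks and the other layer being as they actually are. The agent is \emph{undamaged} as long as it follows this evolution.

\begin{lem}\label{lem:agents}
Suppose that there is no accident within distance $100\tau$ of $z$. Then, whatever the earlier history, every non-blank ideal cell at $z$ belongs to an agent born less than $300\kappa$ steps before, and it is in its nominal state.
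\end{lem}

\begin{proof}
Work in the backward light cone of $z$, starting $3\tau$ steps earlier, and in the moving frame of one layer. Give each non-blank cell an owner. The cells present at the start are owned by ``old''. A new root is owned by its birth, and a new body cell has the owner of the cell that created it.

Suppose that a cell holds a link to a body cell. By (A1)--(A3), either the same was true of these two cells one step before, or the first has just created the second. So they have the same owner. Consequently, if there is a body cell at $(y,t)$, then there is a cell with the same owner at $(y-1,t-1)$.

These positions form a vertical line in the fixed frame, and this line meets a birth within $\tau$ steps. So going back along it we reach a root. That root stays on a diagonal, so it was born at most $\tau$ steps earlier. Thus no cell at $z$ is old.

By (A2), a cell survives a step only if all its linked neighbours are present, and they have its owner. By induction, every cell owned by a birth is in its nominal state. The nominal evolution is blank after age $200\kappa+w$.
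\end{proof}

Fix an instance $(j,i)$. Its servers are the points at which undamaged agents serve, with the lists they record for it. Let $\eta_0$ be the union of these lists, and let $\eta_{k+1}=\Delta_k(\eta_k)$ up to the first void level, if there is one.

\subsection{Good blocks}

A \emph{block} of level $k$ is a box of the grid $L_k\Z\times T_k\Z$, and its neighbourhoods are measured at that scale. A \emph{square} is a box of the grid $\kappa\Z^2$ in the coordinates $(t-x,t+x)$. A block of level $0$ is \emph{good} if the following hold in its $c$-neighbourhood.
\begin{enumerate}
\item[(G1)] Every square contains births of both signs.
\item[(G2)] There are at most $j^5$ births.
\item[(G3)] For any two births, the difference of their values of $t-x$ is at distance more than $w$ from $\kappa\Z$, and so is the difference of their values of $t+x$.
\end{enumerate}
Let $k^*$ be the least level with $L_{k^*}\ge\tau$. A block of level $k+1$ is \emph{good} if the bad blocks of level $k$ that meet its $c$-neighbourhood are covered by one burst. At level $k^*$ we require in addition that its $3c$-neighbourhood contain no accident. These events depend on $j$ and on the noise, but not on $i$.

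\begin{lem}\label{lem:prob}
The probability $p_k$ that a block of level $k$ is bad is at most $2^{-(j+k)/3}$.
\end{lem}

\begin{proof}
The neighbourhood of a block of level $0$ has area $O(\kappa^2)$, and a square contains $\asymp j^4$ births on average. So (G1) fails with probability $e^{-\Omega(j^4)}$. By a union bound, (G2) fails with probability at most $O(1/j)^{j^5}$, and (G3) with probability $O(\kappa^3w\theta^4)=\kappa^{-1+o(1)}$. This proves the case $k=0$.

By induction, the goodness of a block depends only on the noise in its $4c$-neighbourhood. If some bad blocks are not covered by one burst, then two of them are more than $8c$ units apart, and so they are independent. The neighbourhood of a block of level $k+1$ meets $O(Q_k^4)$ blocks of level $k$.

Next, $k^*\le3j$, $L_{k^*}\le2^{4j}$ and $T_{k^*}\le L_{k^*}^4$. So the extra condition at level $k^*$ fails with probability $O(2^{-20j})$. Altogether
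\[
p_{k+1}\le O(Q_k^8)\,p_k^2+O(2^{-20j})\mathbf 1_{k+1=k^*},
\]
and the bound follows by induction when $j$ is large.
\end{proof}

Call a block \emph{sound} if it is good and, in case $k<k^*$, there is no accident within distance $100\tau$ of its $2c$-neighbourhood. The good blocks of level $k$ that meet the $c$-neighbourhood of a sound block of level $k+1$ are sound.

\begin{lem}\label{lem:obey}
The diagram $\eta_k$ obeys $\Phi_k$ on every sound block of level $k$. If an agent serves at a point $q$ of a sound block of level $0$, the instance is visible at $q$ if and only if $\eta_0$ meets $q+N_0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:tower}(a) it is enough to treat level $0$. Consider the $900$-neighbourhood of a sound block. By Lemma~\ref{lem:agents}, the only non-blank cells there belong to agents born in the $c$-neighbourhood, and all their adults keep records for our instance. By (G3), agents of the same sign stay more than $w$ apart, so all are undamaged. Also by (G3), the crossings of an agent are more than $w/2$ apart in time, and they occur more than $w/2$ away from the ages in $\kappa\Z$. So every crossing of two adults results in a complete exchange.

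Consider a record dated at most $3T_0$ earlier which an agent holds in the $400$-neighbourhood. Follow it backwards through the exchanges. No agent keeps a record dated in the future, so this path lasts at most $3T_0=300L_0$ steps and stays in the $900$-neighbourhood. It must end at the service that created the record. So these records are genuine, and by (G2) the limit $j^6$ is never reached in the $400$-neighbourhood.

Next we show that records are delivered. For each square, (G1) provides an agent of each sign born twenty squares earlier along its direction of motion. It crosses the square, and it is adult while within five squares of it. Suppose that an agent of sign $+$ holds a record when it leaves a square, and remains adult for the next few squares. For $r,r'\in\{1,2\}$, it passes the record to the agent of sign $-$ chosen for the square $r$ further in the coordinate $t+x$. That agent passes it to any adult of sign $+$ which crosses the square $r'$ further in the coordinate $t-x$.

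A server is adult for at least $18\kappa$ steps before and after its service. If $q'\in q+Y_0$, the two coordinates of $q-q'$ are at least $86L_0$ and their ratio is between $0.9$ and $1.1$. So a sequence of such moves brings the record of $q'$ to the agent that serves at $q$, before it serves.

Thus a server $q$ in the $10$-neighbourhood holds, in $q+Y_0$, exactly the lists of the servers there. It is correct, and it knows $\eta_0$ on $q+N_0$. Finally, by (G1), every translate of $-Z_0$ in this neighbourhood contains a server. We conclude by $(\ast)$.
\end{proof}

\subsection{Approximating the invariant measures}

For $z\in\Z^2$, let $E(z)$ be the event that, for both values of $j$ and for every $k$, all the blocks of level $k$ that meet $\Box_k(z,200A)$ are good. By Lemma~\ref{lem:prob} its probability is $1-O(2^{-j/3})$. On $E(z)$ all these blocks are sound, because those with $k<k^*$ lie next to the good block of level $k^*$ that contains $z$. So Lemma~\ref{lem:obey} and Proposition~\ref{prop:tower}(b) apply at every level around every $q\in\Box_0(z,1)$. We obtain the following, up to the first void level.
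\begin{enumerate}
\item[(V1)] If the instance is visible at $q$, then $\eta_k$ meets $\Box_k(q,20)$ for every $k$.
\item[(V2)] If $\eta_k$ meets $q+N_k$ for some $k$, then the instance is visible at $q$.
\end{enumerate}
At a void level, obeying the rule means being empty. So by (V1), \emph{on $E(z)$ no instance in $H$ is visible at any service in $\Box_0(z,1)$}.

\begin{lem}\label{lem:display}
Let $z=(x,t)$ and $M=\lceil\sqrt{j_\epsilon}\rceil$. There is an event $E'(z)\subset E(z)$ of probability $1-o(1)$, depending only on the noise, on which the following holds. At time $t$ the cells $x,\dots,x+M$ hold letters of $\A$. They spell a factor of $\omega\omega\omega\cdots$, where $\omega$ is the word of the last agent that painted them. This agent served in $\Box_0(z,1)$, and its estimate depends only on the noise.
\end{lem}

\begin{proof}
Let $s=\kappa/j^3$. Besides $E(z)$ we require four things.
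\begin{itemize}
\item Some agent of sign $+$ crosses these cells during the last $s$ steps, at an age between $43\kappa$ and $99\kappa$. Such an agent is painting, for both values of its estimate. The mean number of such births is of order $\theta^2s\kappa\asymp j$, so this fails with probability $e^{-\Omega(j)}$.
\item The noise does not hit these cells during the last $s$ steps. This fails with probability $O(Ms\epsilon)=O(j^{-1/2})$.
\item No birth of the last $300\kappa$ steps has its diagonal within $w$ of these cells at time $t$.
\item No such diagonal is within $w$ of these cells, during the last $s$ steps, at an age within $w$ of $\kappa\Z$.
\end{itemize}
The last two fail with probability $\kappa^{-1+o(1)}$. When all four hold, the last painter has painted the whole interval, nothing has changed it since, and the other components of these cells are blank. The births and the marks determine which agent this is and what its estimate is.
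\end{proof}

Let $\lambda_\epsilon$ be the probability, given $E'(z)$, that this agent has the estimate $j_\epsilon$. It depends only on $\epsilon$. The words have length $o(M)$. So on $E'(z)$ the frequency of a fixed word $u\in\B^*$ in these cells is $\per\omega([u])+o(1)$, uniformly.

\subsubsection{Every invariant measure is close to the polytope}

Let $\pi\in\M_\epsilon$, and take a stationary trajectory with marginal $\pi$, driven by the noise field. By shift-invariance, $\pi([u])$ is the expected frequency of $u$ in the cells $0,\dots,M$ at time $0$. On $E'(0)$ the last painter has chosen $i=0$ or a visible instance. In both cases the vertex is not cancelled. Conditioning on its estimate and on its choice gives
\begin{equation}\label{eq:upper}
\sup_{\pi\in\M_\epsilon}d\big(\pi,\ \lambda_\epsilon P_{n_\epsilon}+(1-\lambda_\epsilon)P_{n'_\epsilon}\big)\xrightarrow[\epsilon\to0]{}0 .
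\end{equation}

\subsubsection{Every vertex is reached}

Fix $\epsilon$, a vertex $i_0$ of $P_{n_\epsilon}$ and a vertex $i_1$ of $P_{n'_\epsilon}$, neither of them cancelled. Call the instances $(j_\epsilon,i_0)$ and $(j_\epsilon+1,i_1)$ \emph{selected}, when their second index is not $0$. Let $K$ be a large integer.

For a selected instance, start from any full $D$-sparse diagram of level $K+1$ and take successive lifts $\zeta_K,\dots,\zeta_0$. By Proposition~\ref{prop:tower}(c), $\zeta_K$ obeys $\Phi_K$ on an open time interval of length $T_{K+1}/100$. Translate all the diagrams so that this interval is centred at $0$. By (c) again, $\zeta_0$ obeys $\Phi_0$ for $|t|\le T_{K+1}/300$. For every other instance with $j\in\{j_\epsilon,j_\epsilon+1\}$, put $\zeta_k=\emptyset$ for all $k$.

Start the noisy automaton from any configuration, long before time $-T_{K+1}$, with one modification. Whenever an undamaged agent finishes a service at $q$ by time $0$, we replace each list it has just computed by the part of the corresponding $\zeta_0$ in $q+Z_0$. After time $0$ this is the Markov chain $F_\epsilon$ itself. The modification changes only the contents of records, so Lemmas~\ref{lem:agents} and~\ref{lem:display} still hold.

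Lemma~\ref{lem:obey} also remains true for $|t|\le T_{K+1}/400$ and $k\le K$. Indeed, near a sound block of level $0$ the zones of the servers cover the plane, so $\eta_0=\zeta_0$ there at times $t\le-T_0/2$. As $\zeta_0$ obeys $\Phi_0$, the modified servers are correct. By induction on $k\le K$, Proposition~\ref{prop:tower}(d) now shows that, in this range of times,
\begin{equation}\label{eq:past}
\eta_k=\zeta_k\quad\text{on the sound blocks of level $k$, at times }t\le-T_k/2 .
\end{equation}

Let $T^*$ be the smaller of the two values of $T_K$. Take $z=(x,t)$ with $0\le t\le T^*/4$, assume $E'(z)$, and consider a service at $q\in\Box_0(z,1)$.
\begin{itemize}
\item For a selected instance, $q+N_K$ lies before time $-T_K/2$ and $\zeta_K$ is full. By~\eqref{eq:past} and (V2), the instance is visible.
\item Suppose that another instance were visible. By (V1), no level up to $K$ is void and $\eta_K$ meets $\Box_K(q,20)$. Since $\eta_K$ obeys $\Phi_K$ there, this particle has an ancestor in $\Box_K(q,50)$ before time $-T_K/2$. This contradicts~\eqref{eq:past}.
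\end{itemize}
So the last painter paints $\omega_{n_\epsilon,i_0}$ or $\omega_{n'_\epsilon,i_1}$, according to its estimate. The expected frequency of $u$ in the cells $x,\dots,x+M$ at time $t$ is therefore
\begin{equation}\label{eq:lower}
\lambda_\epsilon\,\mu_{n_\epsilon,i_0}([u])+(1-\lambda_\epsilon)\,\mu_{n'_\epsilon,i_1}([u])+o(1),
\end{equation}
where the error tends to $0$ with $\epsilon$, uniformly in $K$, $z$, $i_0$ and $i_1$.

Average the laws of the configuration at time $t$, shifted by $x$, over $0\le x,t\le T^*/4$. Any accumulation point $\pi$ of these averages as $K\to\infty$ is invariant under the shift and under $F_\epsilon$. So $\pi\in\M_\epsilon$, and $\pi([u])$ is given by~\eqref{eq:lower} for every $u$.

\subsection{Conclusion}

By~\eqref{eq:lower}, each point $\lambda_\epsilon\mu_{n_\epsilon,i_0}+(1-\lambda_\epsilon)\mu_{n'_\epsilon,i_1}$ formed from two vertices that are not cancelled is within $o(1)$ of $\M_\epsilon$, uniformly. The convex hull of these points is $\lambda_\epsilon P_{n_\epsilon}+(1-\lambda_\epsilon)P_{n'_\epsilon}$. Since $\M_\epsilon$ is convex, this whole polytope is within $o(1)$ of $\M_\epsilon$. Together with~\eqref{eq:upper} this proves Theorem~\ref{thm:polytopes}, and with it Theorems~\ref{thm:main} and~\ref{thm:stable}.\qed

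\end{document}
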